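\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title[Metastability of the $q$-state Potts Model]{Metastability of the $q$-state Potts Model with Asymmetrical External Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

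\begin{document}

\begin{abstract}
We study the low-temperature Glauber dynamics of the $q$-state Potts model on a $K\times L$ torus, with a different external field for each spin. We show that every non-monochromatic configuration has stability level at most $2$. This removes the obstacle which had confined the analysis to $q=3$. For every $q$, we obtain the energy barriers, the gates, the sharp limit law of the transition time from each metastable state, and the Markov chain model reduction on all $q-1$ time scales.

The mean transition time can be dominated by a rare visit to the deepest metastable state. We give a quantitative lower bound for this effect. When the second largest field is close to the largest one or to the initial one, we find the exact asymptotics of the mean. The prefactor is not always the one suggested by the Ising model: it contains an additional constant, which equals $1$ if and only if $K$ and $L$ are both even.
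\end{abstract}

\maketitle

\section{Introduction}

Near a first-order phase transition, a system may stay for a long time in a phase which does not minimize its energy, and then leave it abruptly. The monographs \cite{BH,OV} describe the mathematical theory of this behavior. Its basic example is the two-dimensional Ising model in a small field. For this model, Neves and Schonmann \cite{NS} found the critical droplet and the energy barrier, and Bovier and Manzo \cite{BM} computed the prefactor of the mean transition time.

We consider the Potts model in which each spin has its own external field. On a two-dimensional torus $(V,E)$, its Hamiltonian is
\begin{equation}\label{eq:H}
H(\sigma)=-\sum_{\{x,y\}\in E}1_{\{\sigma(x)=\sigma(y)\}}-\sum_{x\in V}h_{\sigma(x)},\qquad \sigma\in\{1,\dots,q\}^V,
\end{equation}
where $h_1<\dots<h_q$. Write $\mb i$ for the configuration with constant spin $i$. Ahn \cite{Ahn} analyzed the case $q=3$. That work determines the energy landscape and the model reduction, and proves the Eyring--Kramers law for the transition $\mb 2\to\mb 3$. It also shows that if $2h_2>h_1+h_3$, the mean of the transition time $\mb 1\to\mb 3$ is of larger order than its typical value. It leaves open the case $q\ge4$, and it does not determine the order of this mean for any choice of the fields.

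We settle the first question and a part of the second. Our results are the following:
\begin{itemize}[leftmargin=*]
\item for all $q$, the optimal bound $2$ on the stability level of non-monochromatic configurations, together with the energy barriers and gates between monochromatic ones;
\item for all $q$, the exponential limit law of each transition $\mb i\to\mb q$ with its exact time scale, and the Markov chain model reduction;
\item a lower bound on the mean time of the transition $\mb i\to\mb q$, and its exact asymptotics in two open regions of the fields, one on each side of Ahn's threshold.
\end{itemize}

To describe the last result, let $\theta_{ij}$ be the Eyring--Kramers time of the Ising model with field $h_j-h_i$, and let $s=q-1$. Starting from $\mb i$, the process typically nucleates the spin $q$ after a time of order $\theta_{iq}$. With probability about $\theta_{iq}/\theta_{is}$ it nucleates the spin $s$ first, and leaving $\mb s$ takes a time of order $\theta_{sq}$. This suggests the mean $\theta_{iq}(1+\theta_{sq}/\theta_{is})$. We show that this prediction is false in general. In the region where we compute the mean and the second term dominates, the correct value is
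\[
\theta_{iq}\Big(1+p_i\,\frac{\theta_{sq}}{\theta_{is}}\Big),
\]
where $0<p_i\le1$, and $p_i=1$ exactly when both sides of the torus are even. The reason is that a droplet of $s$ can produce a supercritical ring of $q$ by downhill flips alone, at the moment when it closes up on an odd torus.

\paragraph{Mathematical Obstacles}
In \cite{Ahn}, stability levels are bounded by listing the arrangements of spins around a cluster, and this list grows quickly with $q$. We compare two adjacent lines of the torus instead. Copying the first onto the second, or the second onto the first, gives two paths whose energy changes add up to at most $2$ at every step. The number of spins plays no role. The idea of comparing two opposite moves appears, for one side of a rectangle, in \cite[Subsection 3.3]{Ahn}.

The upper bound on the mean is more delicate. It cannot be read from communication heights, because a supercritical droplet of $q$ releases energy which might be spent on creating other spins. We have to bound the total ascent of a path rather than its height. We must also allow third spins, since they appear even on typical paths when a droplet wraps around the torus.

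\paragraph{Relevant Works}
Bet, Gallo and Nardi \cite{BGN1,BGN2} treat all $q$ when all fields but one coincide. The bound $2$ on stability levels is proved in \cite[Proposition 3.2]{BGN1} for such a field. Three spins with unequal interactions are studied in \cite{BGK}. For the Blume--Capel model, sharp transition times are obtained in \cite{CNS,LL}, and \cite{LL} exhibits a mean hitting time dominated by a rare event. Our identification of the critical droplet is the usual isoperimetric argument, as in \cite{BH,LL}. The cost of a path used below is a form of the cycle-path estimates of \cite{NZB,OV}.

\paragraph{Outline}
Section 2 contains the model and the statements. Section 3 studies the energy landscape and the paths of small cost. Section 4 converts this information into estimates on the dynamics.

\section{Model Description and Main Results}

Let $V=\ZZ_K\times\ZZ_L$ with nearest-neighbor edges, so that a row has $K$ sites and a column has $L$ sites. A \emph{line} is a row or a column. Let $q\ge2$ and $\XX=\{1,\dots,q\}^V$, and let $H$ be given by \eqref{eq:H}. A \emph{flip} changes the spin of one site. The process $X(t)$ performs each flip $\sigma\to\eta$ at rate
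\[
c_\beta(\sigma,\eta)=e^{-\beta[H(\eta)-H(\sigma)]_+}.
\]
It is reversible for $\mu(\sigma)=Z_\beta^{-1}e^{-\beta H(\sigma)}$. We write $\PP_\sigma,\EE_\sigma$ for its law and expectation, $\tau_{\mathcal A}$ for the hitting time of $\mathcal A\subseteq\XX$, and $\MM=\{\mb 1,\dots,\mb q\}$. All asymptotic notation refers to $\beta\to\infty$, with the other parameters fixed.

A \emph{path} is a finite sequence of configurations in which consecutive ones differ by a flip. The \emph{communication height} $\Phi(\sigma,\eta)$ is the minimum, over paths from $\sigma$ to $\eta$, of the maximum of $H$ along the path. Paths attaining it are \emph{optimal}. For sets, we also minimize over the endpoints. The \emph{stability level} of $\sigma$ is
\[
\VV_\sigma=\Phi\big(\sigma,\{\eta:H(\eta)<H(\sigma)\}\big)-H(\sigma),
\]
with $\VV_\sigma=\infty$ if no configuration has lower energy. For $0<h<1$, put
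\[
\ell(h)=\lceil 2/h\rceil,\qquad n(h)=\ell(h)(\ell(h)-1)+1,\qquad f(h)=4\ell(h)-h\,n(h).
\]
These are the critical length, the critical volume and the energy barrier of the Ising model with field $h$. The function $f$ is strictly decreasing and larger than $5$; see Appendix \ref{app}.

Except in Theorem \ref{thm:stab}, we assume that $h_1<\dots<h_q$ and $\bar h\coloneqq h_q-h_1<1$. With $\delta=\min_i(h_{i+1}-h_i)$, we also impose the following.

\smallskip\noindent\textbf{Assumption A.} $K,L\ge2\ell(\delta)+2$.

\smallskip\noindent\textbf{Assumption B.} $2/(h_j-h_i)\notin\ZZ$ for all $i<j$.

\smallskip\noindent
Assumption A asks for sides of about $4/\delta$, whereas \cite{Ahn} asks for $3/\delta$. Assumption B is weaker than the rational independence assumed there. For $i<j$, set
\[
\ell_{ij}=\ell(h_j-h_i),\qquad \Gamma_{ij}=f(h_j-h_i),\qquad
\theta_{ij}=\frac{3}{4(2\ell_{ij}-1)KL}\,e^{\beta\Gamma_{ij}}.
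\]

\subsection{Results on energy landscape}

\begin{theorem}[Stability level]\label{thm:stab}
Let $K,L\ge3$, and let $h_1,\dots,h_q$ be arbitrary real numbers. Then $\VV_\sigma\le2$ for every $\sigma\notin\MM$.
\end{theorem}

The constant is optimal. Indeed, let $\sigma$ consist of two strips of thickness at least $2$ whose fields differ by $\delta$. Then every flip raises the energy by at least $2-\delta$, and $\delta$ may be arbitrarily small.

Let $\GG_{ij}$ be the set of configurations which have spin $j$ on an $(\ell_{ij}-1)\times\ell_{ij}$ rectangle, in either orientation, and on one site attached to a longer side, and spin $i$ elsewhere.

\begin{theorem}[Energy barriers and gates]\label{thm:gate}
For $1\le i<j\le q$,
\[
\VV_{\mb i}=\Phi(\mb i,\mb j)-H(\mb i)=\Gamma_{iq}.
\]
Every optimal path from $\mb i$ to $\mb j$ visits $\GG_{iq}$, and no proper subset of $\GG_{iq}$ has this property.
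\end{theorem}

Hence $\VV_\sigma\le2<5<\VV_{\mb 1}<\dots<\VV_{\mb{q-1}}$ for all $\sigma\notin\MM$. These theorems are proved in Subsections \ref{sub:stab} and \ref{sub:land}.

\subsection{Distribution of the transition time}

\begin{theorem}[Limit law]\label{thm:law}
For every $i<q$, we have $\PP_{\mb i}[\tau_{\MM\setminus\{\mb i\}}=\tau_{\mb q}]\to1$. Under $\PP_{\mb i}$, the ratio $\tau_{\mb q}/\theta_{iq}$ converges in law to an exponential variable of mean $1$.
\end{theorem}

\subsection{Eyring--Kramers law}

Put $s=q-1$, so that $\mb s$ is the deepest metastable state. For a given $i<s$, write
\[
a=h_s-h_i,\qquad b=h_q-h_s.
\]
Let $S_{ij}$ be a configuration with spin $j$ on an $\ell_{ij}\times\ell_{ij}$ square and spin $i$ elsewhere. This is the smallest supercritical rectangle.

\begin{theorem}[Parity effect]\label{thm:parity}
Let $i<s$ and $a\ge b$. The limit
\[
p_i=\lim_{\beta\to\infty}\PP_{S_{is}}[X(\tau_\MM)=\mb s]
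\]
exists and is positive. It equals $1$ if and only if $K$ and $L$ are both even.
\end{theorem}

\begin{theorem}[Eyring--Kramers law]\label{thm:EK}
We have $\EE_{\mb s}[\tau_{\mb q}]=(1+o(1))\theta_{sq}$. For $i<s$, define
\[
\Theta_i=\begin{cases}
\theta_{iq}\,\big(1+p_i\,\theta_{sq}/\theta_{is}\big)&\text{if }a\ge b,\\
\theta_{iq}&\text{if }a<b.
\end{cases}
\]
Then $\EE_{\mb i}[\tau_{\mb q}]\ge(1-o(1))\Theta_i$. If moreover
\begin{equation}\label{eq:sep}
\min(a,b)\;n\big(\max(a,b)\big)<1-\bar h,
\end{equation}
then $\EE_{\mb i}[\tau_{\mb q}]=(1+o(1))\Theta_i$.
\end{theorem}

Condition \eqref{eq:sep} holds, for example, if $\bar h\le1/2$ and $\min(a,b)\le\max(a,b)^2/12$. It places no restriction on the fields between $h_i$ and $h_s$.

For $q=3$ and $2h_2>h_1+h_3$, \cite[Theorem 2.8]{Ahn} states that $e^{-\beta\Gamma_{13}}\EE_{\mb 1}[\tau_{\mb 3}]\to\infty$. Theorem \ref{thm:EK} shows that this quantity is at least of order $e^{\beta(\Gamma_{23}-\Gamma_{12})}$. Under \eqref{eq:sep}, this is its exact order, and the theorem gives the constant. Theorems \ref{thm:parity} and \ref{thm:EK} are proved in Subsections \ref{sub:rates} and \ref{sub:mean}.

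\begin{remark}
We do not prove the matching upper bound when \eqref{eq:sep} fails. It would follow from Corollary \ref{cor:cost} without its smallness hypothesis, for $h=\max(a,b)$. We leave this open. No other theorem of this section uses \eqref{eq:sep}.
\end{remark}

\subsection{Markov chain model reduction}

The \emph{trace} of $X$ on a set is the Markov chain obtained by deleting the time spent outside that set; see \cite{BL}. Let $\MM_k=\{\mb k,\dots,\mb q\}$.

\begin{theorem}[Markov chain model reduction]\label{thm:red}
Let $k<q$. The jump rates of the trace on $\MM_k$, multiplied by $\theta_{kq}$, converge to $1$ for the jump $\mb k\to\mb q$ and to $0$ for every other jump. Moreover, for all $\sigma\in\XX$ and $t>0$,
\[
\lim_{\beta\to\infty}\EE_\sigma\Big[\int_0^t1_{\{X(u\theta_{kq})\notin\MM_k\}}\,du\Big]=0.
\]
\end{theorem}

Theorems \ref{thm:law} and \ref{thm:red} are proved in Subsection \ref{sub:red}.

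\section{Pathwise Approaches and Proofs}

\subsection{Notations and preliminaries}

Let $N(\sigma)$ be the number of \emph{interface edges}, that is, edges whose ends have different spins. For $A\subseteq V$, let $P(A)$ be the number of edges with exactly one end in $A$. If a site has $\nu_k$ neighbors of spin $k$ for each $k$, then flipping it from $k$ to $l$ gives
\begin{equation}\label{eq:flip}
\Delta N=\nu_k-\nu_l,\qquad \Delta H=\Delta N+h_k-h_l.
\end{equation}
Since $0<|h_k-h_l|<1$, no flip preserves $H$. The flip is \emph{downhill}, meaning $\Delta H<0$, exactly when $\Delta N<0$, or $\Delta N=0$ and $l>k$.

Put $W(\sigma)=\Phi(\sigma,\MM)$. Then $W\ge H$, with equality on $\MM$. The \emph{cost} of a path $\omega=(\omega_0,\dots,\omega_T)$ is
\[
U(\omega)=\sum_{t=1}^T[W(\omega_t)-W(\omega_{t-1})]_+ .
\]
Note that $H(\omega_t)\le W(\omega_t)\le W(\omega_0)+U(\omega)$. A path is \emph{free} if its cost is zero. It is \emph{admissible} if $\omega_T\in\MM$ and $\omega_t\notin\MM$ for $0<t<T$. A configuration is \emph{exposed} if $W=H$ there.

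Let $\sigma,\eta$ differ by a flip, and let $e=\max(H(\sigma),H(\eta))$. Then $W(\eta)\le\max(e,W(\sigma))$ and $e\le\max(W(\sigma),W(\eta))$. Hence
\begin{equation}\label{eq:step}
[W(\eta)-W(\sigma)]_+=[e-W(\sigma)]_+ .
\end{equation}
In particular, downhill flips are free, and a flip from an exposed configuration costs $[\Delta H]_+$.

\subsection{Proof of stability level}\label{sub:stab}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
We identify a line with its sequence of spins. Consider a configuration with adjacent rows $\rho\ne\rho'$. For $1\le t\le K$, let $\Delta_t$ be the energy change caused by copying the first $t$ entries of $\rho$ onto $\rho'$. Let $\Delta_t'$ be the change caused by copying the first $t$ entries of $\rho'$ onto $\rho$.

Each copied entry removes the disagreement between the two rows at its position, if there was one. So neither operation increases the number of vertical interface edges. In the sum $\Delta_t+\Delta_t'$, the field terms cancel, and so do the horizontal edges inside the copied segment. If an end of the segment lies between the positions $x$ and $x+1$, it contributes
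\[
g_x=1_{\{\rho_x\ne\rho'_{x+1}\}}+1_{\{\rho'_x\ne\rho_{x+1}\}}-1_{\{\rho_x\ne\rho_{x+1}\}}-1_{\{\rho'_x\ne\rho'_{x+1}\}}\le2 .
\]
We have $g_x\le0$ if $\rho_x=\rho'_x$, and also if both rows change spin between $x$ and $x+1$. Call the pair of rows \emph{good} if $g_x\le0$ for some $x$. In that case, number the positions so that $g_K\le0$. Then
\begin{equation}\label{eq:copy}
\Delta_t+\Delta'_t\le2\quad(t<K),\qquad \Delta_K+\Delta'_K\le0 .
\end{equation}
The last inequality is strict if the row on the other side of $\rho'$ equals $\rho$, since then vertical interface edges disappear. The same statements hold for columns.

Suppose that $\sigma\notin\MM$ and $\VV_\sigma>2$. Call $\eta$ \emph{accessible} if $H(\eta)=H(\sigma)$ and $\Phi(\sigma,\eta)\le H(\sigma)+2$. A path from an accessible configuration cannot go below $H(\sigma)$ before it exceeds $H(\sigma)+2$.

Take a good pair in an accessible configuration. Induction on $t$, using \eqref{eq:copy}, shows that $\Delta_t,\Delta_t'\in[0,2]$ for all $t$. Hence $\Delta_K=\Delta_K'=0$, and we conclude:
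\begin{itemize}
\item[$(*)$] overwriting $\rho'$ by $\rho$ gives an accessible configuration, and the line on the other side of $\rho'$ differs from $\rho$.
\end{itemize}
Statement $(*)$ also holds if $\rho\ne\rho'$ are constant and the field of $\rho$ is at least that of $\rho'$. Indeed, in this case $\Delta_t\le2$ and $\Delta_K\le0$, with $\Delta_K<0$ if $\rho$ lies on both sides of $\rho'$.

Every non-monochromatic configuration contains a pair of one of these two kinds. To see this, suppose that there is no good pair. Then adjacent distinct lines differ at every position. If there were both a distinct adjacent pair of rows and such a pair of columns, both rows would change spin between the two columns, giving a good pair. So all rows are constant or all columns are constant, and there is a pair of the second kind.

Now choose such a pair in an accessible configuration. Using $(*)$, overwrite one after another all lines in the block of consecutive copies of $\rho'$. This lowers the number of adjacent distinct pairs of lines parallel to $\rho$. Equal perpendicular lines remain equal. Repeating the procedure, we reach a monochromatic configuration. In the last overwriting, $\rho'$ has $\rho$ on both sides, which contradicts $(*)$.
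\end{proof}

Iterating Theorem \ref{thm:stab} gives
\begin{equation}\label{eq:W2}
H\le W\le H+2 .
\end{equation}
Therefore, a configuration is exposed if a downhill path from it reaches $\MM$ or lowers the energy by at least $2$. We use this criterion repeatedly.

\subsection{Energy landscape}\label{sub:land}

For the rest of Section 3, fix $i<q$. Shift the fields and the Hamiltonian by constants so that $h_i=0$ and $H(\mb i)=0$. Put $c=h_q$, and call the spin $i$ the \emph{sea}. With $A(\sigma)=\{x:\sigma(x)\ne i\}$, we have
\begin{equation}\label{eq:HA}
H(\sigma)=N(\sigma)-\sum_{x\in A(\sigma)}h_{\sigma(x)}\ \ge\ P(A(\sigma))-c|A(\sigma)| .
\end{equation}

Unless stated otherwise, a rectangle $R$ has width at most $K-2$ and height at most $L-2$. We denote its shorter side length by $m=m(R)$. Given a spin $j>i$, we also write $R$ for the configuration with spin $j$ on $R$ and sea elsewhere. A \emph{protuberance} is one further site of spin $j$ attached to $R$.

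Let $\cE_j(R)$ be the set of configurations such that $A(\sigma)$ is contained in $R$, carries only the spin $j$, and meets each line of $R$ in a nonempty interval. Let $v$ denote the number of sea sites in $R$. On $\cE_j(R)$, we have $N=P(R)$ and $H=H(R)+h_jv$.

\begin{lemma}\label{lem:rect}
Let $h=h_j\ge c/2$. Then
\begin{equation}\label{eq:WR}
W(R)\le H(R)+\min\{2-h,\ h(m-1)\}.
\end{equation}
Let $\sigma\in\cE_j(R)$ with $v<2(m-1)$. Then $W(\sigma)=\max\{H(\sigma),W(R)\}$, and a flip from $\sigma$ which leaves $\cE_j(R)$ is of one of the following types.
\begin{enumerate}[(i),leftmargin=*]
\item The only $j$-site in a side of $R$ becomes sea. The result lies in $\cE_j(R')$, where $R'$ is $R$ without that side.
\item The only $j$-site in a side of $R$ receives a third spin, and $\Delta N=1$.
\item $\Delta N\ge2$, and the new energy is at least $H(R)+2-h$. Equality holds only if the result is $R$ with a protuberance, or if $h=c/2$ and the result is $R$ with one corner changed to $q$.
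\end{enumerate}
Types (i) and (ii) require $v\ge m-1$.
\end{lemma}

\begin{proof}
If $hm>2$, add lines to $R$ one site at a time until $\mb j$ is reached. For each line, the energy rises by at most $2-h$ and ends below its starting value. If $hm<2$, remove shorter sides until $\mb i$ is reached. For each side, the energy rises by at most $h(m-1)$ and again ends lower. Since $2-h<h(m-1)$ exactly when $hm>2$, this proves \eqref{eq:WR}.

Different components of $A(\sigma)$ would occupy disjoint rows and disjoint columns, forcing $v\ge2(m-1)$. So $A(\sigma)$ is connected. Flipping sea sites with two $j$-neighbors then leads downhill to $R$, which gives the formula for $W(\sigma)$.

Suppose that a site of $A(\sigma)$ is alone in its row. If this is not a side of $R$, then every other column of $R$ contains at least two sea sites, so $v\ge2(m-1)$. The same bound holds if the site is also alone in its column. Hence a site which is alone in a line lies in a side of $R$ and has exactly one $j$-neighbor. Flipping it is of type (i) or (ii).

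Every other $j$-site has a horizontal and a vertical $j$-neighbor. A sea site in $R$ has at most one $j$-neighbor in each direction, and a site outside $R$ has at most one in total. By \eqref{eq:flip}, a flip at any of these sites either stays in $\cE_j(R)$ or has $\Delta N\ge2$. In the latter case, if the site is in $R$, the new energy is at least $H(R)+2-(c-h)\ge H(R)+2-h$. If it is outside $R$, the energy increases by $2-h$ when a $j$-site is attached to $A(\sigma)$, and by at least $3-c$ otherwise. The cases of equality follow.
\end{proof}

We next record the isoperimetric inequality. Let $h\ge\delta$, $\ell=\ell(h)$ and $n=n(h)$. Let $A\subseteq V$ satisfy $0<|A|\le n$. If $A$ contains a full row but no full column, then $P(A)\ge2K>4\ell$, and symmetrically. If it contains both, then fewer than $\ell/2$ lines in each direction are full, so $P(A)\ge2(K+L-\ell)>4\ell$. Thus, if $A$ meets $u_1$ rows and $u_2$ columns,
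\begin{equation}\label{eq:iso}
P(A)>4\ell\qquad\text{or}\qquad P(A)\ge2(u_1+u_2)\ge4\sqrt{|A|}.
\end{equation}
If $|A|=n$, then $u_1+u_2\ge2\ell$, and hence $P(A)\ge4\ell$.

\begin{lemma}\label{lem:crit}
Let $\delta\le h\le c$, $\ell=\ell(h)$ and $n=n(h)$, and assume $(c-h)n<1$. Let $\omega$ be a path from $\mb i$ to $\MM\setminus\{\mb i\}$ along which $H\le f(h)$. Let $t_0-1$ be the last time at which $|A(\omega_t)|=n-1$.
\begin{enumerate}[(a),leftmargin=*]
\item There are a spin $j$ with $h_j\ge h$ and a rectangle $R$ such that $\omega_{t_0}\in\cE_j(R)$, $v\le m-1$, and $H(\omega_{t_0})=4\ell-h_jn$.
\item If $h_j=h\ge c/2$, then $\omega_{t_0}\in\GG_{ij}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $A=A(\omega_{t_0})$, so $|A|=n$. We have $N(\omega_{t_0})\le f(h)+cn<4\ell+1$. By \eqref{eq:iso}, $N(\omega_{t_0})=P(A)=2(u_1+u_2)=4\ell$. Hence $A$ meets each line in at most one interval, and there is no interface edge inside $A$.

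If $A$ were disconnected, it would split into two parts occupying disjoint lines. This gives $|A|\le1+(\ell-1)^2<n$. So $A$ is connected and carries a single spin $j$, and $H\le f(h)$ gives $h_j\ge h$. Its bounding rectangle has sides $\ell-k$ and $\ell+k$ for some $k\ge0$. Thus $v=\ell-1-k^2\le m-1$.

(b) We have $P(A(\omega_{t_0-1}))\le f(h)+h(n-1)<4\ell$. By \eqref{eq:iso}, $\omega_{t_0-1}$ is an $(\ell-1)\times\ell$ rectangle, and $\omega_{t_0}$ adds a protuberance to it. Suppose that the protuberance is on a shorter side. Then $R$ has sides $\ell-1$ and $\ell+1$, and $v=m-1$ at time $t_0$. The path has to leave $\cE_j(R)$ while keeping $|A|\ge n$. A flip of type (i) would give $|A|<n$. A flip of type (ii) would start from the energy $f(h)$ and raise it. A flip of type (iii) would reach at least $H(R)+2-h=f(h)+2-h(\ell-1)>f(h)$. All three are impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gate}]
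Take $h=c$. Since $c\ell(c)<3$, \eqref{eq:HA} and \eqref{eq:iso} give $H>0$ when $0<|A|\le n(c)$, and $H\ge f(c)$ when $|A|=n(c)$. Therefore
\begin{equation}\label{eq:low}
\Phi(\mb i,\sigma)\ge H(\mb i)+\Gamma_{iq}\qquad\text{whenever }\sigma\ne\mb i,\ H(\sigma)\le H(\mb i).
\end{equation}
Let $\xi\in\GG_{iq}$. From $\xi$, one downhill flip leads to the $(\ell_{iq}-1)\times\ell_{iq}$ rectangle, and a downhill path leads to the $\ell_{iq}\times\ell_{iq}$ square. The paths used for \eqref{eq:WR} join these to $\mb i$ and to $\mb q$, respectively, strictly below $f(c)$. So there is a path from $\mb i$ to $\mb q$ whose unique highest point is $\xi$. If $i<j<q$, continue with the reversal of the corresponding path from $\mb j$ to $\mb q$. Its height is $H(\mb j)+\Gamma_{jq}$, which is less than $H(\mb i)$ by \eqref{eq:vol}.

This proves the formula for the barriers, and shows that no element of $\GG_{iq}$ can be omitted. Every optimal path visits $\GG_{iq}$ by Lemma \ref{lem:crit}.
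\end{proof}

\subsection{Persistence of a supercritical droplet}

We now show that a path of small cost cannot turn a large droplet of $q$ into another phase.

\begin{proposition}\label{prop:pers}
Let $\delta\le h\le c$, and assume $\kappa\coloneqq(c-h)n(h)<1-\bar h$. Let $\omega$ be an admissible path which starts in some $\cE_q(R)$ with $v\le m-1$. Suppose that $U(\omega)\le\kappa$, and that $H\le f(h)$ and $|A|\ge n(h)$ along $\omega$. Then $\omega$ ends at $\mb q$.
\end{proposition}

\begin{proof}
Write $\ell=\ell(h)$ and $n=n(h)$. In this proof, spins other than $i$ and $q$ are called \emph{foreign}, and a line is \emph{full} if all its spins are $q$. Flipping a site with two or more $q$-neighbors to $q$ is always downhill; we call a sequence of such flips \emph{filling}. A flip with $\Delta N\ge1$ has $\Delta H\ge1-\bar h>\kappa$. Hence
\begin{equation}\label{eq:noN}
\text{$N$ does not increase at a step of $\omega$ from an exposed configuration.}
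\end{equation}

Whenever $\omega_t\in\cE_q(R)$, we have $cm\ge1$. Indeed, suppose that $cm<1$. The longer side of $R$ is at least $|A|/m$. If $m\ge2$, this gives $H>2m+c|A|\ge4+hn>2\ell+2$. If $m=1$, it gives $H>2+n>2\ell+2$. Both contradict $H\le f(h)$, by \eqref{eq:f}. Consequently,
\begin{equation}\label{eq:m}
\kappa<1-c\le c(m-1).
\end{equation}

\smallskip\noindent\emph{Step 1. If three adjacent rows are full at some time, then $\omega$ ends at $\mb q$.}

Consider the next flip in these rows. If it were in the middle row, it would have $\Delta H\ge4$, and so cost at least $2$ by \eqref{eq:W2}. Thus it is in an outer row. As long as this row contains both $q$ and other spins, filling it lowers the energy by at least $2$. So the configuration is exposed, and by \eqref{eq:noN} no $q$-site with three $q$-neighbors is flipped.

During this period, the other two rows stay full. The sites of the damaged row which have not been flipped form an interval, which can only shrink at its ends. While its length is at least $2$, each such flip has $\Delta N\ge0$ and costs at least $\delta$. Since $(K-2)\delta\ge4$, the interval never disappears. If the row becomes full again, we repeat the argument. Hence the spin $q$ is present at all later times. The same holds for columns.

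\smallskip\noindent\emph{Step 2. Regular times.}

Let $U_t$ be the cost of $\omega$ up to time $t$. Call $t$ \emph{regular} if, for some rectangle $R$,
\[
\omega_t\in\cE_q(R)\qquad\text{and}\qquad W(\omega_t)\le H(R)+c(m-1)+U_t .
\]
At such a time, $v<2(m-1)$ by \eqref{eq:m}, so Lemma \ref{lem:rect} applies. Conversely, by that lemma, $t$ is regular if $\omega_t\in\cE_q(R)$ with $v\le m-1$. In particular, $0$ is regular. We show that each regular time is followed by a later regular time or by the situation of Step 1. Since $\omega$ is finite, this proves the proposition.

Let $t$ be regular. If the next flip stays in $\cE_q(R)$, then $t+1$ is regular. If it is of type (i), then $R'$ contains at most $\kappa/c$ sea sites. So $t+1$ is regular, by \eqref{eq:m} applied to $R'$.

Otherwise, the flip increases $N$, so $\omega_t$ is not exposed. Then $H(\omega_t)<W(\omega_t)=W(R)$. By \eqref{eq:WR}, we have $v\le m-2$, so the flip is of type (iii). Moreover, at all later times,
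\begin{equation}\label{eq:ceil}
H\le H(R)+2-c+\kappa<H(R)+3-2c .
\end{equation}
This forces $\Delta N=2$. Thus the flip either takes place in $R$ or attaches a $q$-site outside $R$.

\smallskip\noindent\emph{Step 3. The flip takes place in $R$.}

The new configuration has $A\subseteq R$, $N=P(R)+2$, and at most one foreign site. Consider any configuration of this kind which satisfies \eqref{eq:ceil}. Its energy is at least $H(R)+2+cv$. So $cv<1-2c\le c(m-2)$, that is, $v\le m-3$. Then some row and some column of $R$ carry only $q$, and filling leads to $R$. Hence the configuration is exposed.

By \eqref{eq:noN}, the next flip is in $R$ and does not increase $N$. After it, at most $m-1$ sites of $R$ differ from $q$. So each line through $R$ contains both $q$ and sea. Such a line has at least two interface edges, and at least three if it contains a foreign site. Since $N\le P(R)+2$, the configuration is again of the above kind, or it lies in $\cE_q(R)$ with $v\le m-1$. The second case eventually occurs, and gives a regular time.

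\smallskip\noindent\emph{Step 4. The flip attaches a $q$-site outside $R$.}

By symmetry, we may assume that this site lies in a new column. Write $R^+$ for either of the two rectangles obtained by adding a column to $R$. Here we allow $R^+$ to have width $K-1$.

By \eqref{eq:WR}, the flip costs at least $cv$. We follow the path while its steps start from exposed configurations. As long as $N$ stays equal to $P(R)+2$, each increase of $\sum_{x\in R}(c-h_{\sigma(x)})$ is paid in full. So this sum is at most $\kappa$, and by \eqref{eq:m},
\begin{equation}\label{eq:few}
\text{$R$ contains at most $m-2$ sea sites, as long as $N$ has not decreased.}
\end{equation}
Consider a configuration of $\cE_q(R^+)$ with at most $m-2$ sea sites in $R$. Filling leads from it to $R^+$. Every $q$-site has a horizontal $q$-neighbor. It also has a vertical one, unless it is alone in the added column. Every sea site has at least two sea neighbors. So a flip with $\Delta N\le0$ has one of three effects:
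\begin{itemize}[leftmargin=*]
\item it stays in $\cE_q(R^+)$;
\item it removes the last site of the added column, which gives a regular time;
\item $R^+$ has width $K-1$, and the flip completes a full row.
\end{itemize}

\noindent\textbf{(Case 1: $R^+$ has width at most $K-2$)}
The path stays in $\cE_q(R^+)$ until it returns to $\cE_q(R)$ or reaches a configuration which is not exposed. In the latter case $W=W(R^+)$, and the time is regular by \eqref{eq:WR}.

\smallskip\noindent\textbf{(Case 2: $R^+$ has width $K-1$)}
Let $k$ be the height of $R$, and let $Q$ be the strip formed by the $k$ rows through $R$. Then $P(R)+2=2(K-1)+2k$. We have $k\ge3$. Indeed, $k\ge m\ge2$, and if $k=2$, the energy after the flip is at least
\[
6-c+(2-2c)(K-2)\ge6-c+4\ell(1-c).
\]
This exceeds $4\ell-cn+1-c>f(h)$, because $n-4\ell\ge-5$.

While flips have $\Delta N\le0$, all sites outside $Q$ remain sea. Call a column of $R$ \emph{intact} if its $k$ sites have carried $q$ since time $t$. At time $t$, the intact columns form an interval, and at most $v$ columns are not intact. While this interval has length at least $2$, a flip with $\Delta N\le0$ can affect it only at the top or bottom site of an end column. This site has two $q$-neighbors and a sea neighbor. So it must become sea, with $\Delta N=0$, at cost $c$. Hence at most $\kappa/c<1/c$ columns are ever not intact. Since $K-2\ge4/c$, intact columns always remain.

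We claim that, until it returns to $\cE_q(R)$ or reaches $Q$, the path visits only exposed configurations of the following two kinds: those in $\cE_q(R^+)$ with at most $m-2$ sea sites in $R$, and those with a full row.

For the first kind, filling leads to $Q$ and lowers $N$ by $2k-2$. For the second kind, the full row and an intact column ensure that filling leads to $Q$. Also $N\ge2K+2$ unless the configuration is $Q$. So both kinds are exposed.

It remains to consider a flip which destroys the last full row. After it, each row of $Q$ has at least two interface edges, and so do at least $K-1$ columns. Thus $N\ge2(K-1)+2k$. By \eqref{eq:noN}, equality holds and $N$ has never decreased, so \eqref{eq:few} applies. Equality means that one column is entirely sea, and that each row of $Q$ and each other column has exactly two interface edges. The sea column does not meet $R$, by \eqref{eq:few}. Each row of $Q$ contains both $q$ and sea, so it contains no foreign site. Hence the configuration is of the first kind, and the claim follows.

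If the path reaches $Q$, Step 1 applies. Otherwise, it reaches a regular time.
\end{proof}

\begin{corollary}\label{cor:cost}
Let $\delta\le h\le c$ and $(c-h)n(h)<1-\bar h$. Let $\omega$ be an admissible path from $\mb i$ to $\MM\setminus\{\mb i,\mb q\}$ with $U(\omega)\le f(h)$. Then $h_s\ge h$. If $h_s=h\ge c/2$, then $\omega$ visits $\GG_{is}$.
\end{corollary}

\begin{proof}
Along $\omega$ we have $H\le f(h)$, so Lemma \ref{lem:crit} applies. Suppose that $j=q$ in that lemma. The cost up to time $t_0$ is at least $H(\omega_{t_0})=f(h)-(c-h)n(h)$. So the rest of the path satisfies the hypotheses of Proposition \ref{prop:pers} and ends at $\mb q$, a contradiction. Hence $j\le s$, and both assertions follow from Lemma \ref{lem:crit}.
\end{proof}

\subsection{Typical paths and the parity of the torus}

\begin{lemma}\label{lem:free}
Let $h=h_j\ge c/2$ and $\ell=\ell(h)$.
\begin{enumerate}[(a),leftmargin=*]
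\item Every free admissible path from an $(\ell-1)\times\ell$ rectangle of spin $j$ ends at $\mb i$.
\item Every free admissible path from $S_{iq}$ ends at $\mb q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $R$ satisfy $2\le m<\ell$. A free path from $R$ stays at or below $H(R)+h(m-1)<H(R)+2-h$. So it can leave $\cE_j(R)$ only by a flip of type (i), which produces $R$ without a shorter side. Repeating this, the path arrives at a $1\times2$ rectangle. From there, all configurations are exposed, and downhill flips lead to a single non-sea site and eventually to $\mb i$.

(b) Along such a path, $H\le W(S_{iq})<f(c)$. So $|A|$ never equals $n(c)$, and Proposition \ref{prop:pers} applies with $h=c$.
\end{proof}

\begin{proposition}\label{prop:par}
Let $i<s$ and $a\ge b$. Consider the free admissible paths from $S_{is}$. One of them ends at $\mb s$, and none ends at $\mb i$. If $K$ and $L$ are even, they all end at $\mb s$. Otherwise, one of them ends at $\mb q$.
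\end{proposition}

\begin{proof}
Here $h_s=a\ge c/2$. In this proof, spins other than $i$ and $s$ are called \emph{foreign}.

\smallskip\noindent\emph{Step 1. Growth.}

Let $R$ be a rectangle of spin $s$ with $m\ge\ell(a)$. Since $2-a<a(m-1)$, Lemma \ref{lem:rect} shows that $W(R)=H(R)+2-a$. It also shows that a free path from $R$ leaves $\cE_s(R)$ only through an equality case of (iii). If a corner is changed to $q$, the configuration is exposed, and each downhill flip returns to $\cE_s(R)$. So the path can proceed only by a protuberance.

The same holds for a strip $R$ such that both $R$ and its complement have thickness at least $2$. Indeed, a protuberance raises the energy by $2-a$, every other flip raises it by more, and adding lines gives $W(R)=H(R)+2-a$.

In both cases, creating a protuberance is free, and completing its line is downhill. Hence there is a free path to $\mb s$, on which lines may be added in any order.

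Suppose that the protuberance is not placed in a gap of width $2$. Then downhill flips can only remove it or lengthen it along its line. If the configuration ceases to be exposed before the line is complete, it lies in $\cE_s(R^+)$ for the next rectangle $R^+$, with $W=W(R^+)$. The preceding discussion then applies to $R^+$. It remains to study a protuberance in a gap of width $2$.

\smallskip\noindent\emph{Step 2. Channels.}

We call such a gap a \emph{channel}. If $R$ is a rectangle, the channel completes it to a strip, and we call it \emph{open}. If $R$ is a strip, the channel completes it to the torus, and we call it \emph{cyclic}. A channel consists of two \emph{lanes}, and a \emph{rung} is a pair of adjacent sites, one in each lane. A rung is \emph{solid} if both its spins are $s$. Two consecutive rungs are \emph{linked} if they both have spin $s$ in a common lane.

Call a configuration \emph{tame} if it equals $R$ outside the channel and has the following two properties.
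\begin{enumerate}[(T1),leftmargin=*]
\item The rungs which are not entirely sea can be listed as consecutive rungs $x_1,\dots,x_r$, with $r\ge1$, each linked to the next.
\item The foreign sites form \emph{runs} along the lanes. Each run is a single site or consists of spins $q$, and all neighbors of a run have spin $s$.
\end{enumerate}
The configuration $R$ with its protuberance is tame. In a tame configuration, no flip outside the channel is downhill. An $s$-site of the channel has at least two $s$-neighbors, unless it is a lone protuberance. By \eqref{eq:flip}, the downhill flips are therefore among the following:
\begin{enumerate}[(1),leftmargin=*]
\item a lone protuberance is removed;
\item a sea site with an $s$-neighbor in the channel becomes $s$;
\item a sea site with four $s$-neighbors becomes foreign;
\item a run of length one changes its spin, or an end of a longer run becomes $s$;
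\item an $s$-site with two $q$-neighbors becomes $q$.
\end{enumerate}
Flips (2), (3) and (4) preserve tameness. So does (5) when the two $q$-neighbors lie in the same lane: the flipped site then belongs to no link, and the other site of its rung has spin $s$. Otherwise, (5) requires a \emph{diagonal pair}, that is, foreign sites in consecutive rungs and different lanes. These two rungs are not linked. By (T1), this can happen only in a cyclic channel.

Consider a tame configuration in an open channel which is not yet filled with $s$. We can turn the runs into $s$ from their ends, and then fill the sea sites of the channel. This is downhill and lowers the energy by at least $2$, so the configuration is exposed. Hence a free path stays tame until it returns to $R$ or completes the strip.

It follows that every free admissible path from $S_{is}$ reaches a strip $R$ with a cyclic channel. By symmetry, suppose that $R$ consists of $L-2$ rows, so that there are $K$ rungs. Since $a(L-2)\ge4$,
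\[
W(R)=2K+2-a-aK(L-2)<0=H(\mb i).
\]
So the path does not end at $\mb i$.

\smallskip\noindent\emph{Step 3. Odd $K$.}

Number the rungs $1,\dots,K$. Put spin $s$ in the upper lane at the rungs $2,\dots,K$, and in the lower lane at the rung $1$ and at all even rungs. For $K=9$, the channel becomes
\[
\begin{array}{ccccccccc}
i&s&s&s&s&s&s&s&s\\
s&s&i&s&i&s&i&s&i
\end{array}
\]
These $s$-sites form a connected set, so they can be created by a protuberance followed by downhill flips. Each remaining sea site has four $s$-neighbors. Flip all of them to $q$.

The lower site of rung $1$ now has two $q$-neighbors, one above it and one in rung $K$. Flip it to $q$. Then flip the other $s$-sites of the lower lane to $q$, and finally those of the upper lane from left to right. All these flips are downhill. The result is a strip of spin $q$, of thickness $2$, in a background of $s$. By the statement on strips in Step 1, with $(s,q)$ in place of $(i,s)$, a free path leads from there to $\mb q$. The case of odd $L$ is symmetric.

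\smallskip\noindent\emph{Step 4. Even $K$.}

We say that there is an \emph{obstacle} if one of the following holds.
\begin{enumerate}[(O1),leftmargin=*]
\item All $K$ pairs of consecutive rungs are linked.
\item There is a segment of a positive even number of rungs, each linked to the next, which contains no foreign site and whose first and last rungs are solid.
\end{enumerate}
We claim that until an obstacle appears, or the path reaches $R$ or $\mb s$, the configuration is tame and all ends of runs lie on rungs of the same parity. Such a configuration has no diagonal pair, since both sites of a diagonal pair are ends of runs. No run fills a whole lane, since this would give (O1). So there is a downhill path to $\mb s$, and the configuration is exposed. Thus the next flip is one of (1)--(5), and it preserves tameness unless it returns to $R$. It can violate the parity condition in only two ways.

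First, an end of a run may become $s$. Let $x$ be its rung, and let $x'$ be the next rung beyond this end. If $x$ and $x'$ are consecutive in the list (T1), then both are now solid, and (O2) holds. Otherwise they are $x_1$ and $x_r$. They are now linked, and (O1) holds.

Second, flip (3) may create a foreign site on a rung of the other parity. Take the nearest rung in the list (T1) which contains another foreign site. That site is an end of a run, so the number of rungs strictly between the two is even. This number is not zero, since linked rungs would have their foreign sites in the same lane. By (T1) and (T2), the first and last of these rungs are solid. So (O2) holds, and the claim is proved.

It remains to show that a free path ends at $\mb s$ once an obstacle has appeared. Suppose that the segment in (O2) contains a sea site. Filling the segment with $s$ is downhill and lowers the energy by at least $4$, so the next flip is downhill. No $s$-site of the segment or of $R$ has a downhill flip. If a sea site of the segment becomes $s$, then (O2) persists. If it becomes foreign, then it had four $s$-neighbors, so the two adjacent rungs are solid. Its rung splits the segment into two parts, one of which has even length and satisfies (O2). Hence we eventually obtain two consecutive solid rungs.

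Let $F$ be the union of $R$ and these two rungs. In case (O1), let $F$ be the union of $R$ and the sites belonging to links. In both cases, each site of $F$ has spin $s$ and at least three neighbors in $F$.

Any configuration with spin $s$ on $F$ satisfies $W\le H+b$. In the first case, fill the other rungs with $s$ in order. A rung takes either one downhill flip, or a flip with $\Delta H\le b$ followed by one with $\Delta H\le b-2$. In the second case, every site outside $F$ has two $s$-neighbors outside its lane. So filling along the lanes is downhill, apart from a possible first flip with $\Delta H\le b$.

On the other hand, a flip in $F$ has $\Delta H\ge2-b>b$, so it is not free. Thus $F$ keeps the spin $s$, and the path ends at $\mb s$.
\end{proof}

\section{Potential Theory and Proofs}

\subsection{Notations and preliminaries}

For $\sigma\notin\mathcal A$, let $g_{\mathcal A}(\sigma)$ be the mean time spent at $\sigma$ before $\tau_{\mathcal A}$, starting from $\sigma$. It equals $\mu(\sigma)/\capa(\sigma,\mathcal A)$, where $\capa$ denotes the capacity. We use two standard estimates \cite[Lemmas 16.11 and 8.4]{BH}. For disjoint nonempty sets $\mathcal A,\mathcal B$ not containing $\sigma$,
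\begin{equation}\label{eq:cap}
Z_\beta\capa(\sigma,\mathcal A)\asymp e^{-\beta\Phi(\sigma,\mathcal A)},\qquad
\PP_\sigma[\tau_{\mathcal A}<\tau_{\mathcal B}]\le\frac{\capa(\sigma,\mathcal A)}{\capa(\sigma,\mathcal B)} .
\end{equation}
Here $\asymp$ means that the ratio of the two sides stays between two positive constants. The next lemma is a version of the classical cycle-path estimate, and we include a proof. Erasing loops does not increase the cost of a path, so all minimal costs below are attained.

\begin{lemma}\label{lem:FW}
Let $\sigma\notin\MM$, $\xi\in\MM$ and $\mathcal Z\subseteq\XX\setminus\MM$. Let $u$ be the minimal cost of an admissible path from $\sigma$ to $\xi$ which avoids $\mathcal Z$. Then
\[
\PP_\sigma[X(\tau_\MM)=\xi,\ \tau_\MM<\tau_{\mathcal Z}]=O(e^{-\beta u}).
\]
If $\mathcal Z=\emptyset$, this probability is $\asymp e^{-\beta u}$.
\end{lemma}

\begin{proof}
Erase the loops of the trajectory up to $\tau_\MM$ in chronological order. Decomposing at successive last visits (see \cite[Section 9.5]{Law}), the probability of obtaining $\omega=(\omega_0,\dots,\omega_T)$ is
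\[
\prod_{t=0}^{T-1}g_{\MM\cup\{\omega_0,\dots,\omega_{t-1}\}}(\omega_t)\,c_\beta(\omega_t,\omega_{t+1}).
\]
Let $e_t=\max(H(\omega_{t-1}),H(\omega_t))$ and $W_t=W(\omega_t)$. For $t\ge1$, the communication height between $\omega_t$ and $\MM\cup\{\omega_{t-1}\}$ is $\min(W_t,e_t)$. By \eqref{eq:cap} and \eqref{eq:step}, the product is $O(e^{-\beta y})$, where
\[
y=e_T-W_0+\sum_{t=1}^{T-1}[e_t-W_t]_+=W_T-W_0+\sum_{t=1}^T[W_{t-1}-W_t]_+=U(\omega).
\]
Summing over the finitely many self-avoiding paths which avoid $\mathcal Z$ gives the upper bound.

Now let $\eta$ be a neighbor of $\zeta\notin\MM$. Starting from $\zeta$, the process enters $\MM\cup\{\eta\}$ at $\eta$ with probability at least $g_{\MM\cup\{\eta\}}(\zeta)c_\beta(\zeta,\eta)$. By \eqref{eq:cap} and \eqref{eq:step}, this quantity is $\asymp e^{-\beta[W(\eta)-W(\zeta)]_+}$. The strong Markov property along a path of cost $u$ gives the lower bound.
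\end{proof}

\subsection{Estimation of jump rates}\label{sub:rates}

\begin{proof}[Proof of Theorem \ref{thm:parity}]
By Cramer's rule, the probability in question is a quotient of two finite linear combinations of exponentials in $\beta$. It is bounded, so it converges. By Lemma \ref{lem:FW}, the probability of entering $\MM$ at a given state stays bounded away from zero if a free admissible path leads there, and tends to zero otherwise. The theorem now follows from Proposition \ref{prop:par}.
\end{proof}

The trace on $\MM$ has the jump rates
\[
r(i,k)=\sum_\eta c_\beta(\mb i,\eta)\,\PP_\eta[X(\tau_\MM)=\mb k],\qquad k\ne i.
\]

\begin{proposition}\label{prop:rate}
Let $i<q$.
\begin{enumerate}[(a),leftmargin=*]
\item We have $\theta_{iq}\,r(i,q)\to1$, and $\theta_{iq}\,r(i,k)\to0$ for $k\ne i,q$.
\item Let $i<s$ and $a\ge b$. Then $\liminf\theta_{is}\,r(i,s)\ge p_i$. Under \eqref{eq:sep}, we have $\theta_{is}\,r(i,s)\to p_i$, and $\theta_{is}\,r(i,k)=O(1)$ for $k\ne i,q$.
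\item Let $i<s$ and $a<b$. Under \eqref{eq:sep}, we have $\theta_{sq}\,r(i,k)\to0$ for $k\ne i,q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $j=q$, or let $j=s>i$ with $a\ge b$. Write $\GG=\GG_{ij}$ and $\ell=\ell_{ij}$. Split the excursions from $\mb i$ according to their first visit to $\GG$. This gives
\[
r(i,k)=r^\circ(i,k)+\sum_{\xi\in\GG}\phi(\xi)\,\PP_\xi[X(\tau_\MM)=\mb k],
\]
where $r^\circ(i,k)$ is the contribution of the excursions which avoid $\GG$. Here $\phi(\xi)$ is the rate of the jump $\mb i\to\xi$ for the trace on $\MM\cup\GG$. By reversibility,
\[
\phi(\xi)=e^{-\beta\Gamma_{ij}}\sum_\eta c_\beta(\xi,\eta)\,\PP_\eta[X(\tau_{\MM\cup\GG})=\mb i].
\]
Downhill flips have rate $1$, and all other flips have vanishing rate. One downhill flip from $\xi$ leads to the $(\ell-1)\times\ell$ rectangle $R$. From $R$, the process enters $\MM$ at $\mb i$ with probability $1-o(1)$, by Lemmas \ref{lem:free} and \ref{lem:FW}. Since $\Phi(R,\mb i)<H(\xi)$, \eqref{eq:cap} shows that it does so without visiting $\GG$, with probability $1-o(1)$.

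The other downhill flips from $\xi$ lengthen the protuberance. There is one such flip if the protuberance is at an end of its side, and there are two otherwise. After such a flip, the only downhill flips lengthen it further. So the process reaches a translate of $S_{ij}$ with probability $1-o(1)$. From there, it enters $\MM$ at $\mb i$ with probability $o(1)$, by Lemma \ref{lem:free} or Proposition \ref{prop:par}, together with Lemma \ref{lem:FW}.

Hence $\phi(\xi)=(1+o(1))e^{-\beta\Gamma_{ij}}$. Also, the first flip from $\xi$ lengthens the protuberance with limiting probability $1/2$ or $2/3$, respectively. There are $2KL$ rectangles $R$, each with $4$ end positions and $2\ell-4$ other positions. Since
\[
2KL\Big(4\cdot\frac12+(2\ell-4)\cdot\frac23\Big)=\frac43(2\ell-1)KL,
\]
we obtain, for $k\ne i$,
\begin{equation}\label{eq:rate}
r(i,k)=r^\circ(i,k)+\theta_{ij}^{-1}\big(\PP_{S_{ij}}[X(\tau_\MM)=\mb k]+o(1)\big).
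\end{equation}

By \eqref{eq:step}, $c_\beta(\mb i,\eta)=e^{-\beta U(\mb i,\eta)}$ for each neighbor $\eta$ of $\mb i$. So Lemma \ref{lem:FW} gives $\theta_{ij}r^\circ(i,k)\to0$, provided that every admissible path from $\mb i$ to $\mb k$ which avoids $\GG$ costs more than $\Gamma_{ij}$. For $j=q$, this holds by Lemma \ref{lem:crit} with $h=h_q-h_i$. Then (a) follows from \eqref{eq:rate} and Lemma \ref{lem:free}(b). For $j=s$ and $k\ne q$, it holds under \eqref{eq:sep} by Corollary \ref{cor:cost} with $h=a$. Since $r^\circ\ge0$ in any case, (b) follows.

For (c), apply Corollary \ref{cor:cost} with $h=b>a$. Every admissible path from $\mb i$ to $\mb k$ costs more than $f(b)=\Gamma_{sq}$, and Lemma \ref{lem:FW} gives the result.
\end{proof}

\subsection{Markov chain model reduction}\label{sub:red}

We first bound the time spent outside $\MM$, in the manner of \cite[Lemma 3.3]{LL}. By \eqref{eq:cap} and \eqref{eq:W2}, for every $\sigma$,
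\begin{equation}\label{eq:rec}
\EE_\sigma[\tau_\MM]\le\sum_{\eta\notin\MM}g_\MM(\eta)=O(e^{2\beta}).
\end{equation}
The mean duration of the excursions started during one unit of time spent at $\mb k$ is
\[
\varepsilon_k=\sum_\eta c_\beta(\mb k,\eta)\,\EE_\eta[\tau_\MM]
=\sum_{\sigma\notin\MM}\frac{\mu(\sigma)}{\mu(\mb k)}\,\PP_\sigma[X(\tau_\MM)=\mb k],
\]
where the second equality uses reversibility. The terms with $H(\sigma)>H(\mb k)$ tend to zero. If $H(\sigma)\le H(\mb k)$, then $k<q$. By \eqref{eq:low} and \eqref{eq:W2}, every path from $\sigma$ to $\mb k$ then costs at least $H(\mb k)+\Gamma_{kq}-H(\sigma)-2$. By Lemma \ref{lem:FW}, the corresponding term is $O(e^{-\beta(\Gamma_{kq}-2)})$. Therefore
\begin{equation}\label{eq:eps}
\max_k\varepsilon_k\to0 .
\end{equation}

Let $\lambda_i=\sum_{k\ne i}r(i,k)$. By Proposition \ref{prop:rate}(a) and reversibility,
\begin{equation}\label{eq:lam}
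\theta_{iq}\lambda_i\to1,\qquad r(i,q)/\lambda_i\to1\quad(i<q),\qquad \lambda_q=O(e^{-\beta KL\delta}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:law}]
Starting from $\mb i$, the time spent at $\mb i$ before $\tau_{\MM\setminus\{\mb i\}}$ is exponential with rate $\lambda_i$. The remaining part of this hitting time has mean $\varepsilon_i/\lambda_i=o(\theta_{iq})$. The state which is hit is $\mb q$ with probability $r(i,q)/\lambda_i$. So the theorem follows from \eqref{eq:lam}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:red}]
For the trace on $\MM_k$, the total jump rate from $\mb l$ is at most $\lambda_l$, and the rate of $\mb k\to\mb q$ is at least $r(k,q)$. By \eqref{eq:lam} and \eqref{eq:vol}, we have $\theta_{kq}\lambda_l\to0$ for $l>k$. This gives the convergence of the rates.

By \eqref{eq:rec} and \eqref{eq:eps}, the mean time spent outside $\MM$ during $[0,t\theta_{kq}]$ is $o(\theta_{kq})$. Let $k\ge2$. During this interval, the trace on $\MM$ leaves $\MM_k$ only $O(1)$ times in expectation. By \eqref{eq:lam}, from any state of $\MM\setminus\MM_k$ it enters $\MM_k$ in mean time $O(\theta_{k-1,q})=o(\theta_{kq})$. This proves the second assertion.
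\end{proof}

\subsection{Computation of transition time}\label{sub:mean}

\begin{proof}[Proof of Theorem \ref{thm:EK}]
Let $T_i$ be the mean hitting time of $\mb q$ for the trace on $\MM$, starting from $\mb i$. By \eqref{eq:eps}, $\EE_{\mb i}[\tau_{\mb q}]=(1+o(1))T_i$. Conditioning on the first jump gives
\begin{equation}\label{eq:T}
T_i=\lambda_i^{-1}\Big(1+\sum_{k\ne i,q}r(i,k)\,T_k\Big).
\end{equation}
By \eqref{eq:lam}, this reads $T_i=(1+o(1))\theta_{iq}+o(\max_kT_k)$. Since $\theta_{kq}=o(\theta_{sq})$ for $k<s$, we obtain
\[
T_s=(1+o(1))\theta_{sq},\qquad T_k=o(\theta_{sq})\quad(k<s).
\]
The first of these is the first assertion of the theorem.

Now let $i<s$. If $a<b$, then \eqref{eq:T} gives $T_i\ge(1-o(1))\theta_{iq}$. Under \eqref{eq:sep}, the sum in \eqref{eq:T} tends to zero by Proposition \ref{prop:rate}(c), so $T_i=(1+o(1))\theta_{iq}$.

If $a\ge b$, Proposition \ref{prop:rate}(b) shows that the term $k=s$ in \eqref{eq:T} is at least $(p_i-o(1))\theta_{sq}/\theta_{is}$. This gives $T_i\ge(1-o(1))\Theta_i$. Under \eqref{eq:sep}, this term equals $(p_i+o(1))\theta_{sq}/\theta_{is}$, and every other term of the sum is $o(\theta_{sq}/\theta_{is})$. Since $p_i>0$, we conclude that $T_i=(1+o(1))\Theta_i$.
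\end{proof}

\appendix
\section{Auxiliary function}\label{app}

On each interval where $\ell(h)$ is constant, $f$ is linear with negative slope. At $h=2/k$ with $k\in\ZZ$, both adjacent linear pieces take the value $2k+2-2/k$. Hence $f$ is continuous and strictly decreasing on $(0,1)$, and it tends to $5$ as $h\to1$. Write $\ell=\ell(h)\ge3$ and $n=n(h)$. Since $h\ell\ge2$, we have $hn\ge2\ell-2+h$. Therefore
\begin{equation}\label{eq:f}
5<f(h)<2\ell+2,\qquad hn>2\ell-2,\qquad n>2\ell .
\end{equation}
Assumption A gives $(K-2)\delta\ge4$ and $(L-2)\delta\ge4$. So for all $i<j$,
\begin{equation}\label{eq:vol}
H(\mb i)-H(\mb j)\ge KL\delta>4K>f(\delta)\ge\max_{k<l}\Gamma_{kl}.
\end{equation}

\end{document}
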